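\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{Positive speed for interval exchange groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groups of interval exchanges of rational rank one have the Liouville
property, while large groups of rank at least three do not.

We show that the property already fails in rank two. Simple random walk
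on an explicit group of rank two has positive speed, although the group
is amenable and all its orbits are recurrent.

The proof rests on transience of the action on pairs of points. We use
it to decouple the orbits of many points, and then to recover, scale by
scale, how the circle was cut and reglued.
\end{abstract}

\section{Introduction}

An interval exchange is a right-continuous bijection of the circle that
is a rotation on each of finitely many arcs. Finitely generated groups of
such maps are graded by their {\bf rational rank}, the rank of the
abelian group generated by all their angles. Juschenko, Matte Bon, Monod
and de la Salle \cite{JMMS} proved that groups of rank at most two are
amenable.

They also studied the Liouville property, which says that all bounded
harmonic functions are constant. Using \cite{MB}, they showed that it
holds in rank one for every symmetric, finitely supported walk. They
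showed that it fails for every finitely supported generating walk on a
group of rank at least three that strictly contains the rotations by its
angles. Rank two was left undecided. We show that the Liouville property
can fail there.

Let $\alpha,\beta\in(0,1)$. The group $G(\alpha,\beta)$ acts on two copies
of $\R/\Z$ and has eleven generators. Eight of them rotate one copy by
$\pm\alpha$ or $\pm\beta$ and fix the other copy. The remaining three are
{\bf swaps}: they exchange the copies over $[0,\alpha)$, over $[0,\beta)$,
and over the whole circle. The pair $(\alpha,\beta)$ is {\bf badly
approximable} if the distance from $\lambda_1\alpha+\lambda_2\beta$ to
$\Z$ is at least $c|\lambda|^{-2}$ for all nonzero $\lambda\in\Z^2$. An
example is $(2^{1/3}-1,\,2^{2/3}-1)$.

\begin{theorem}\label{t:main}
If $(\alpha,\beta)$ is badly approximable, then $G(\alpha,\beta)$ is a
group of interval exchanges of rational rank two on which simple random
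walk has positive speed. In particular, it is not Liouville.
\end{theorem}

The proof combines Propositions \ref{p:true}, \ref{p:false} and
\ref{p:step}.

In rank three, the way the two sides of a cut are reglued eventually stops
changing, and this gives a bounded harmonic function \cite{JMMS}. In rank
two every cut is made again. After $n$ steps only about $n/\log n$ cuts
remain, each carrying about $\log n$ bits, so linear entropy is only just
possible.

The action on {\em pairs} of points, on the other hand, is transient: its
Schreier graph contains the product $\Z^2\times\Z^2$. Product-like
subgraphs of Schreier graphs were used to prove transience, and then
positive speed, by Amir and Vir\'ag \cite{AV}, building on Erschler
\cite{Er}. Here transience gives the following decoupling. The orbit of
$0$ is indexed by $\Z^2\times\{0,1\}$.

\begin{theorem}\label{t:dec}
For badly approximable $(\alpha,\beta)$ there is $c>0$ such that the
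following holds for large $t$. Take at most $t^c$ points of this orbit
within distance $t^{1/3}$ of the origin. Their joint law after $t$ steps
of the lazy walk is within $t^{-c}$, in total variation, of the law
obtained when the copy of each point is redrawn independently at every
step.
\end{theorem}

This is a special case of Proposition \ref{p:dec}. The gradient bound in
its proof is the entropy argument of \cite{EK,BDKY}.

The second part of the proof resembles assembling a jigsaw, as in
\cite{MR}. Two sides that are glued travel together, so later cuts close
to them are correlated. Each later scale gives a bounded amount of
evidence for the gluing. This is too little to identify one partner. But
if the entropy is zero, there are few likely ways to glue the whole
circle, and the evidence identifies almost all partners at once. We
repeat this from large scales down to a fixed one. Errors are kept from
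accumulating by a martingale argument and by a little side information,
in the style of a Bloom filter \cite{Bl}. In the end we have recovered
more information than was available.

The argument uses one step distribution, and it uses the Diophantine
condition at every scale. We expect that neither is essential.

\begin{conjecture}
If $1,\alpha,\beta$ are rationally independent, then every symmetric,
finitely supported generating walk on $G(\alpha,\beta)$ has positive speed.
\end{conjecture}

The lamplighter group over $\Z^2$ has a rank two action by interval
exchanges and is Liouville. This leaves the following.

\begin{question}
Which groups of rank two are Liouville?
\end{question}

\section{Interval exchanges and their particles}

\paragraph{The walk.}
The map $(x,i)\mapsto(x+i)/2$, for $x\in[0,1)$ and $i\in\{0,1\}$, turns
$G=G(\alpha,\beta)$ into a group of interval exchanges of one circle. Its
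angles generate $\langle\alpha/2,\beta/2,1/2\rangle$, so its rank is two.

Let $\xi_1,\xi_2,\dots$ be independent and uniform on the eleven
generators and the identity. Put $g_t=\xi_t\cdots\xi_1$ and
$\F_t=\sigma(\xi_1,\dots,\xi_t)$. The increments of the entropy $H(g_t)$
decrease to a limit $h$. By \cite{KV,Va}, the condition $h>0$ is
equivalent both to positive speed and to failure of the Liouville
property. Laziness does not affect either, so we must show that $h>0$.

The constants $c,C$ depend only on $\alpha,\beta$. Times are rounded to
integers, and time parameters are assumed to be large. Laws are compared
in $\ell^1$.

\paragraph{Arithmetic.}
Let $\iota(\lambda)=\lambda_1\alpha+\lambda_2\beta\in\R/\Z$, and write
$\|\cdot\|$ for the distance to $0$. The points of a ball of radius
$\rho\ge1$ in $\Z^2$ have $c\rho^{-2}$-separated images. Hence for every
arc $I$ and every such ball,
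\begin{equation}\label{e:count}
\#\{\lambda\text{ in the ball}:\iota(\lambda)\in I\}\le C(1+|I|\rho^2).
\end{equation}
By the transference theorem \cite[Chapter V]{Ca},
\begin{equation}\label{e:dense}
\text{every ball of radius }C|I|^{-1/2}\text{ contains a }\lambda
\text{ with }\iota(\lambda)\in I.
\end{equation}

\paragraph{Particles.}
A {\bf site} $(\lambda,i)\in\Z^2\times\{0,1\}$ has position $\lambda$ and
copy $i$, and stands for the point $(\iota(\lambda),i)$. At each site we
start two particles, called {\bf twins}. The {\bf right particle} moves
like the point itself. The {\bf left particle} moves like the limit from
the left. Each generator permutes the particles of each side.

A {\bf pair} consists of a left and a right particle. It is {\bf glued}
when the two share a site. A pair can become glued or unglued only by a
swap, and only while its position lies in $\Sigma=\{0,e_1,e_2\}$. Each
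step glues at most four pairs.

\paragraph{One particle.}
The position of any particle is exactly a lazy simple random walk on
$\Z^2$. We use the standard estimates for this walk \cite{LL}, in
particular the following.
\begin{itemize}
\item Its kernel is at most $Ct^{-1}e^{-c|y|^2/t}$. Displacements greater
than $\sqrt t\log t$ in $t$ steps have superpolynomially small
probability, and we discard them without comment.
\item Given $\F_{3t/4}$, it visits $\Sigma$ during $[t,4t]$ with
probability at most $C/\log t$.
\item From distance $\rho\ge 2$, it visits $\Sigma$ within $t\ge2\rho^2$
steps with probability at most $C\log(t/\rho^2)/\log t$. It hits a given
point at distance at most $\rho$ within $\rho^2$ steps with probability
at least $c/\log\rho$.
\item For fixed $B\ge2$, starting within $\sqrt t\log t$ of the origin, it
avoids $\Sigma$ during $[t,t^B]$ with probability between $c/B$ and $C/B$.
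\end{itemize}

\paragraph{Marks.}
A {\bf mark} is a time $t$ together with one of the six sites over
$\Sigma$. It belongs to the pair that occupies this site at time $t$. The
mark {\bf survives} until $t'$ if this pair avoids $\Sigma$ during
$(t,t']$, and therefore stays glued. Survival is independent of $\F_t$ and
has probability comparable to $1/\log(t'-t+2)$.

If a pair other than twins is glued at time $t'$, then it has a mark that
survives until $t'$. Since the walk is symmetric, the pair of a mark,
traced backwards in time, has the law of a pair started glued in $\Sigma$.

\section{Basic properties of the pair graph}

Consider two distinct particles, of the same side or not. Their sites form
a symmetric Markov chain $Y_t$. Let $b$ be the difference of their
positions. Call a state, or a time, {\bf split} if they are in different
copies. The vector $b$ changes only in steps from split states. Its value
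$\hat b_k$ after $k$ such steps is a lazy simple random walk.

Suppose that the particles are in the same copy and $b\ne0$. The swap over
$[0,\alpha)$ splits them whenever the first one lies in a certain arc of
length $c\|\iota(b)\|$. By \eqref{e:dense} and the hitting estimate above,
the expected time until they split is at most
\begin{equation}\label{e:exc}
C\|\iota(b)\|^{-1}\log(2/\|\iota(b)\|).
\end{equation}
A glued pair also splits eventually, by recurrence.

\begin{lemma}\label{l:green}
For every starting state, every state $y$ and every $n\ge1$, the expected
number of visits to $y$ from the $n$th split time onwards is at most $C/n$.
\end{lemma}

\begin{proof}
The chain watched at split times is symmetric. Its state space consists of
two copies of $\Z^4$, and the rotations give every nearest-neighbour edge
probability $1/12$. So it satisfies the four-dimensional isoperimetric
inequality. By \cite[Corollary 14.5]{Wo}, its $k$-step transition
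probabilities are at most $Ck^{-2}$. Summing over $k\ge n$ proves the claim
for split $y$.

Now let $y$ be unsplit. By symmetry, the expected number of visits to $y$
in an excursion from a split state $e$ equals the probability that the
chain started at $y$ first becomes split at $e$. These numbers sum to one
over $e$, so the same bound follows.
\end{proof}

\begin{lemma}\label{l:sep}
\begin{enumerate}[(a)]
\item Let $n\le t$ and $\eps\ge t^{-2}$. The expected number of times
before the $n$th split time at which $\|\iota(b)\|\ge\eps$ is at most
$C(n+1/\eps)\log^4t$.
\item Let $1\le L\le t$. The expected number of times up to $t$ at which
the sites are distinct and $|b|\le L$ is at most $CL^4\log^2t$.
\item A pair started glued in $\Sigma$ has at most $C$ marks in
expectation. The expected number of times up to $t$ at which it is glued
is at most $Ct/\log t$.
\end{enumerate}
\end{lemma}

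\begin{proof}
(a) The law of $\hat b_k$ has atoms at most $C/(k+1)$ and lives in a ball
of radius $\rho=\sqrt{k+1}\log t$. By separation, the sum of
$1/\|\iota(b)\|$ over the points of this ball with $\|\iota(b)\|\ge\eps$ is
at most $C(1/\eps+\rho^2\log t)$. Apply \eqref{e:exc} and sum over $k\le n$.

(b) The walk $\hat b_k$, $k\le t$, spends expected time at most
$CL^2\log t$ in the ball of radius $L$. By \eqref{e:exc}, an excursion
with $0<|b|\le L$ has mean length at most $CL^2\log t$.

(c) The number of marks before the first split time has a geometric tail.
Later marks are bounded by Lemma \ref{l:green}. At each glued time some
mark is surviving, and $\sum_{i\le t}1/\log(i+2)\le Ct/\log t$.
\end{proof}

\section{Decoupling}

Take $N$ particles. Their {\bf reference law} $\pi_t$ is their law after
$t$ steps when the copy of each particle is redrawn, independently and
uniformly, before every step and at the end. The position of each single
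particle has its true law.

Given how often each generator was used, the displacements are independent
and identically distributed, with shifted binomial coordinates. This has
three consequences. First, outside an event of probability $e^{-ct}$, the
conditional atoms are at most $C/t$. Second, moving one starting position
by $v$ changes $\pi_t$ by at most $C|v|/\sqrt t$. Third, second differences
of $\pi_t$ in any two position coordinates have $\ell^1$ norm at most
$C/(t+1)$.

Call $b\in\Z^2$ {\bf deep} if $\|\iota(b)\|\le\Theta/t$. Nonzero deep
vectors have length at least $c\sqrt{t/\Theta}$. A configuration is {\bf
admissible} for $(t,\Theta)$ if the difference of any two positions is at
distance at least $\Theta^4$ from every deep vector. For two particles of
the same side, the deep vector $0$ is exempt.

We will often check admissibility as follows. Suppose that a random vector
has atoms at most $t^{-1}\log^5t$ and lies in a fixed ball of radius
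$\sqrt t\log^2t$. By \eqref{e:count}, with probability at least
$1-t^{-1/4}$,
\begin{equation}\label{e:adm}
\text{it is at distance at least }t^{1/3}\text{ from all }b
\text{ with }\|\iota(b)\|\le t^{-0.97}.
\end{equation}

\begin{proposition}\label{p:dec}
Let $\exp(\sqrt{\log t})\le\Theta\le t^{1/100}$ and $N\le\Theta^{1/100}$.
If the initial configuration of $N$ distinct particles is admissible, then
its law at time $t$ is within $\Theta^{-1/10}$ of $\pi_t$.
\end{proposition}

\begin{proof}
{\em Particles are rarely close.} Fix two particles. To become unsplit
with deep $b$ they need at least $\Theta^4$ split times. They must enter
such a state by a swap, with the first particle within $\Theta/t$ of
$\iota(\Sigma)$. By \eqref{e:count}, there are at most $C\Theta^2\log^4t$
such entrance states within reach. By Lemma \ref{l:green}, the probability
of entering one by time $t$ is at most $1/\Theta$.

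Put $n=t/\Theta$. Lemma \ref{l:sep}(a) now shows that the expected number
of times up to $t$ preceding the $n$th split time is at most
$Cn\log^4t$. There are at most $Ct^2\Theta^{-2}\log^4t$ states within reach
that have $\|\iota(b)\|\le\Theta^{-2}$. Applying Lemma \ref{l:green} to
these, we get
\begin{equation}\label{e:close}
\sum_{k\le t}\Pr\big(\|\iota(b)\|\le\Theta^{-2}\text{ at time }k\big)
\le t\,\Theta^{-1/2}.
\end{equation}

{\em The copies are almost uniform.} Let $\nu_k$ be the law of the
configuration at time $k$, and let $\Delta_k=H(\nu_{k+1})-H(\nu_k)$. This
increment is the average relative entropy of $w\nu_k$ with respect to
$\nu_{k+1}$ over the twelve steps $w$, one of which is the identity. By
Pinsker's inequality, $\|w\nu_k-\nu_k\|_1\le C\sqrt{\Delta_k}$ for each of
them. Also $\sum_{k\le t}\Delta_k\le CN\log t$.

By \eqref{e:dense}, the circle can be cut into at most $C\Theta^2$ arcs $I$
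of length less than $\Theta^{-2}$, with endpoints $\iota(\lambda)$,
$|\lambda|\le C\Theta$. The swap $w_I$ over $I$ has word length at most
$C\Theta^2$. Indeed, multiply translates of the swaps over $[0,\alpha)$
and $[0,\beta)$ along a lattice path joining the endpoints, and multiply
by the global swap if necessary.

Suppose that a particle is over $I$ and no other particle is within
$\Theta^{-2}$ of it on the circle. Then $w_I$ changes its copy and nothing
else. So changing the copy of one particle moves $\nu_k$ by at most
$C\Theta^4\sqrt{\Delta_k}$ plus twice the probability that this particle is
not isolated. Let $\eps_k$ be the distance from $\nu_k$ to the law obtained
by redrawing all the copies. By \eqref{e:close} and Cauchy--Schwarz,
\[
\sum_{k\le t}\eps_k\le CN^2t\,\Theta^{-1/2}.
\]

{\em Comparison.} Let $P$ be the true kernel, and let $\bar P$ be the
reference kernel on positions. Let $\phi$ be a function of the positions
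with $|\phi|\le1$. The function $(P-\bar P)\bar P^j\phi$ has mean zero over
the copies. It is a combination of second differences of $\bar P^j\phi$,
so it is bounded by $CN^2/(j+1)$. Telescoping gives
\[
\|\nu_{t'}-\pi_{t'}\|_1\le\eps_{t'}+CN^2\sum_{k<t'}\frac{\eps_k}{t'-k}.
\]
Averaging over $t'\in[t-t\Theta^{-1/4},t]$, we find a time $t'$ at which
this is at most $CN^4\Theta^{-1/4}\log t$. Finally, one step of either
dynamics moves $\pi_{t'}$ by at most $CN^2/t$, again by the bound on second
differences. So the remaining $t-t'$ steps cost at most
$CN^2\Theta^{-1/4}$.
\end{proof}

We need two applications. The first says that pairs are rarely glued late.
In it, ``near pairs'' are pairs other than twins that start within
distance $\sqrt s$ of the origin.

\begin{lemma}\label{l:late}
\begin{enumerate}[(a)]
\item For $1\le K\le s^c$, the expected number of near pairs that are first
glued at a finite time greater than $Ks$ is at most $Cs/K$.
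\item Let $n$ be an independent geometric time with mean $\bar n$. The
expected number of near pairs glued at time $n$ is at most $Cs/\log\bar n$.
\item Start a pair glued in $\Sigma$. With probability at least $1-s^{-c}$,
either it is never glued from time $s$ on, or it has a mark before time $s$
that survives $s^{1/4}$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Start a pair split, with both particles at the same point of $\Sigma$. We
claim that
\begin{equation}\label{e:clock}
\Pr(\text{no gluing and fewer than $t/5$ split times up to }t)\le t^{-c}.
\end{equation}
Take $\Theta=t^{1/200}$. By Lemma \ref{l:sep}(b) there is a time
$t_1\le t^{1/4}$ at which, with probability $1-t^{-c}$, the pair is glued
or $|b|>\Theta^4$. In the latter case it is admissible. Let $t'<t''$ be
times in $[t/2,t]$ with $t''-t'\ge t^{0.99}$. Apply Proposition
\ref{p:dec} up to time $t'$, and then, using \eqref{e:adm}, from $t'$ to
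$t''$. Each of the two times is split with probability $1/2+O(t^{-c})$, and
both are split with probability $1/4+O(t^{-c})$. Chebyshev's inequality
gives \eqref{e:clock}.

(a) Put $n=Ks/6$. By Lemma \ref{l:green}, near pairs that are glued after
at least $n$ split times contribute at most $Cs^2/n$. For the others,
reverse the path from the moment before gluing. It starts as in
\eqref{e:clock}, and we must count its visits to near pairs that occur from
time $Ks-1$ on, before any gluing, and before the $n$th split time. Such
visits exist with probability at most $s^{-c}$. Given that they do, their
expected number is at most $CKs\log^4s$, by the Markov property and Lemma
\ref{l:sep}(a) with $\eps=c/s$.

(b) At most $4s$ pairs are first glued by time $s$. So by (a), the expected
number of near pairs that are ever glued is at most $Cs$. Apply Lemma
\ref{l:sep}(c) from the first gluing time.

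(c) By Lemma \ref{l:sep}(c), we may assume that the pair has at most
$s^{1/4}$ marks. If both alternatives fail, then there is an unglued
stretch of length at least $\sqrt s$ that ends in a gluing. By
\eqref{e:clock} and Lemma \ref{l:green}, each stretch has this property
with probability at most $s^{-c}$. The expected number of stretches is at
most $C$.
\end{proof}

The second application says that particles survive almost independently.

\begin{lemma}\label{l:surv}
\begin{enumerate}[(a)]
\item Fix $B\ge2$. There is $q=q(U,B)\in[c/B,C/B]$ such that any $j\le4$
distinct left particles, starting within $\sqrt U\log U$ of the origin, all
avoid $\Sigma$ during $[U,U^B]$ with probability $q^j+O(\log^{-1/6}U)$.
\item Two distinct left particles, starting within distance $2L$ of the
origin, both avoid $\Sigma$ during $[1,t]$ with probability at most
$C(\log L/\log t)^{3/2}$.
\end{enumerate}
\end{lemma}

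\begin{proof}
(a) Write $u=\log U$ and $\Theta=\exp(u^{2/3})$. Cut $[U,U^B]$ into
$O(u^{1/6})$ buffers $[U_i,U_i\Theta^3]$ and stretches
$[U_i\Theta^3,U_{i+1}]$, with $\log(U_{i+1}/U_i)$ of order $u^{5/6}$. The
probability of a visit to $\Sigma$ in any of the buffers is $O(u^{-1/6})$.

Condition on time $U_i$, when all the positions are $O(u\sqrt{U_i})$. Each
particle visits $\Sigma$ in the next stretch with probability
$q_i+O(1/\Theta)$, where $q_i=O(u^{-1/6})$ does not depend on its position.
It suffices to show that two given particles both do so with probability
$O(u^{-1/3})$. The probability of no visit in any stretch is then
$\prod_i(1-jq_i+O(u^{-1/3}))$, and the claim follows.

Visits in two non-adjacent dyadic intervals have probability $O(u^{-2})$
by the one-particle estimates, and so contribute $O(u^{-1/3})$ in total.
For visits in a common interval $[t,4t]$, put $w=t\Theta^{-1/20}$. Suppose
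that at the first such visit the other particle is at distance at least
$\sqrt w$ from the origin. Then it visits $\Sigma$ in time with conditional
probability $O(u^{-1/3})$. This case has probability $O(u^{-4/3})$.

Otherwise both particles are within $2\sqrt w\log t$ of the origin at one
of $O(t/w)$ fixed times. The configuration at time $U_i$ is admissible, so
by Proposition \ref{p:dec} this has probability at most
\[
O(t/w)\big((w/t)^2\log^4t+\Theta^{-1/10}\big)=O(\Theta^{-1/30}).
\]
Summing over the $O(u^{5/6})$ dyadic intervals proves the bound.

(b) Restart at a time $t'\ge L$ and apply (a) with $U=9t'^2$. Both
particles avoid $\Sigma$ from $t'$ until $t'^{3B}$ with conditional
probability at most $C/B^2$. Choose $B$ so that this is at most
$(3B)^{-3/2}$, and iterate.
\end{proof}

\section{A test for gluing}\label{s:test}

\paragraph{Parameters.}
The constant $A\ge10^6$ will be chosen at the very end, and $c,C$ never
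depend on it. A small constant $\kappa$, depending only on $\alpha,\beta$,
is fixed in the proof of Proposition \ref{p:true}. We then take $\gamma$
small and set
\[
R=\log(1/\gamma),\qquad p=cA^{-2}\gamma\log(1/\gamma),
\]
with $c$ given by the same proof. After this we take $K$ large, $\delta$
small, $M\ge\max(20,4K/\delta)$, and $\eta$ small, in that order. From now
on, terms $O(\cdot)$ and $o(\cdot)$ and exponents $c'>0$ may depend on all
these parameters.

Let $S$ be large and let $S^{1/A}\le T\le S^{2/A}$. A quantity is {\bf
negligible} if it is $O(\log^{-c'}S)$. Let $n,n'$ be independent geometric
times with means $S^{1/10}$ and $S^{A/10}$. The {\bf scales} are the powers
of $M$ in $[S,S^2]$, and $J$ is their number. Write $m_s=s/\log s$. For a
scale $s$ put
\[
\ell=\kappa/m_s,\qquad t_s=1/\ell,\qquad
\Lambda^\pm=\{\lambda:\pm\iota(\lambda)\in(0,\ell)\},\qquad
\Lambda=\Lambda^+\cup\Lambda^-.
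\]
The points of $\Lambda\cup\{0\}$ are $c\ell^{-1/2}$-separated. Every ball
of radius $C\ell^{-1/2}$ meets both $\Lambda^+$ and $\Lambda^-$.

\paragraph{The test.}
Consider a particle that starts at a site $(z,i)$ with $|z|\le6T$. If it is
a left particle, its {\bf neighbours} are the right particles started at
$(z+\lambda,i)$ for $\lambda\in\Lambda^-$. If it is a right particle, they
are the left particles started at $(z+\lambda,i)$ for $\lambda\in\Lambda^+$.

Say that $\lambda$ is {\bf hit} when the position of the particle plus
$\lambda$ lies in $\Sigma$. The neighbour $\lambda$ stays in the same copy
as the particle, at relative position $\lambda$, until some other element
on the same side of $\Lambda$ is hit. No hit is possible before time $5T$.

A neighbour is {\bf flagged} if at time $n'$ it is glued to a particle,
other than its twin, that started within $2R\sqrt s$ of the origin. A pair
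{\bf passes} if, for at least $pJ$ scales $s$, its left particle has a
flagged neighbour $\lambda$ and its right particle has a flagged neighbour
$\lambda'$ with
\begin{equation}\label{e:test}
\sqrt s\le|\lambda|\le2\sqrt s,\qquad|\lambda-\lambda'|\le\sqrt{\gamma s}.
\end{equation}

The estimates below also hold conditionally on $\F_{5T}$, so the particle
or pair may depend on the first $5T$ steps. In the next lemma we allow
exceptional events of probability $O(S^{-c'})$.

\begin{lemma}\label{l:lln}
\begin{enumerate}[(a)]
\item Let $q>0$ be constant. Suppose that events $E_s\in\F_{s\log^{10}s}$
have conditional probability at most $q$ given $\F_{s/\log^4s}$. Then in a
given run of at least $\sqrt{\log S}$ consecutive scales their frequency is
at most $2q$, except with probability $O(\exp(-\log^{1/3}S))$. Likewise, a
lower bound $q$ gives frequency at least $q/2$.
\item Let $Z$ be a set of sites determined by the steps after time $t_s$.
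Given $\F_{s/\log^4s}$, the probability that a neighbour with
$|\lambda|\le3\sqrt s$ is in $Z$ at time $t_s$ is at most $C\E|Z|/m_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split the scales into $O(\log\log S)$ residue classes and use
Azuma's inequality on each. For (b), the neighbours have moved at most
$\sqrt{t_s}$ by time $s/\log^4s$. Summing the Gaussian bound over the
separated set $\Lambda$ shows that each site is occupied by a neighbour at
time $t_s$ with probability at most $C\ell$.
\end{proof}

By the Gaussian tail, outside an event of probability $O(S^{-1})$,
\begin{equation}\label{e:calm}
\text{no particle starting within $2s$ of the origin moves more than }
R\sqrt s\text{ by time }t_s,
\end{equation}
for any scale $s$. We assume this throughout.

\subsection*{Glued pairs collect evidence}

Let $x$ be a pair that has visited $\Sigma$ by time $5T$ and is glued at
that time. Let $W$ be the position of its left particle. A scale $s$ is
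{\bf successful} if two things happen. First, the first hit of $\Lambda$ by
$W$ occurs during $[s/2,2s]$, at some $\lambda\in\Lambda^-$. Second, the
first hit of $\Lambda\setminus\{\lambda\}$ follows within $s$ steps, at
some $\lambda'\in\Lambda^+$, and \eqref{e:test} holds.

The two {\bf samples} are the right particle at $W+\lambda$ and the left
particle at $W+\lambda'$, taken at these two times in the current copy of
the left particle of $x$. If $x$ has stayed glued, they are neighbours of
its two particles.

A successful scale is {\bf good} if both samples avoid $\Sigma$ during
$[4s,2S^{3A}]$, and each is then glued to a particle, other than its twin,
that started within $2R\sqrt s$ of the origin.

\begin{proposition}\label{p:true}
Except with negligible probability, either $x$ visits $\Sigma$ during
$(5T,S^3]$, or at least $4pJ$ scales are good.
\end{proposition}

\begin{proof}
{\em One scale.} In this step the constants do not depend on $\kappa$. The
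expected number of visits to a point at distance $\rho\ge1$ within $8s$
steps is at most $C\log(2+s/\rho^2)e^{-c\rho^2/s}$. Within $s$ steps it is
at least $c\log(s/\rho^2)$ if $\rho\le\sqrt s/2$. After a hit, the expected
number of further hits within $s$ steps is between $c\log s$ and $C\log s$.

We may thus estimate hitting probabilities by summing over $\Lambda$ and
dividing by $\log s$. Start at distance at least $c\ell^{-1/2}$ from the
targets in question. Within $4s$ steps, some element of $\Lambda$ is hit
with probability at most $C\kappa$, and some element in a given ball of
radius $\sqrt{\gamma s}$ is hit with probability at most
$C\kappa\gamma\log(1/\gamma)$.

Condition on time $s/\log^4s$, when $|W|=o(\ell^{-1/2})$ and nothing has
been hit. With probability at least $c\kappa$, some $\lambda\in\Lambda^-$
with $\sqrt s\le|\lambda|\le2\sqrt s$ is hit during $[s,2s]$. Two different
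elements are hit with probability at most $C\kappa^2$. The same element is
hit both before $s/2$ and during $[s,2s]$ with probability $o(1)$. So for
small $\kappa$ the first hit is as required with probability at least
$c\kappa$.

From there, some $\lambda'\in\Lambda^+$ within $\sqrt{\gamma s}$ of
$\lambda$ is hit within $s$ steps with probability at least
$c\kappa\gamma\log(1/\gamma)$. The probability that this happens after a
hit of a third element is at most $C\kappa^2\gamma\log(1/\gamma)$. Fix
$\kappa$ small. Then $s$ is successful with conditional probability at
least $c\gamma\log(1/\gamma)$.

{\em Survival.} Let $\Theta=\exp(\log^{2/3}S)$. Split the scales into runs
of the form $[S',S'\Theta]$, consider one run, and put $U=4S'\Theta$. By
Lemma \ref{l:lln}(a), a fraction $c\gamma\log(1/\gamma)$ of its scales are
successful. A sample from scale $s$ visits $\Sigma$ during $[4s,2U]$ with
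conditional probability $O(\log^{-1/3}S)$, so only a negligible fraction
are lost in this way.

Samples from different scales that have survived until $U$ occupy different
sites, because their last visits to $\Sigma$ were at different times. Apply
Lemma \ref{l:surv}(a) with $B=4A$ to the left particles at these sites.
Both samples of a scale survive with probability at least $cA^{-2}$, and
these events have negligible covariances. By Chebyshev's inequality, except
with negligible probability, a fraction $cA^{-2}\gamma\log(1/\gamma)$ of
the scales in the run are successful and have surviving samples. By
Markov's inequality this holds for at least half of the runs. With a
suitable $c$ in the definition of $p$, we obtain $5pJ$ such scales.

{\em Partners.} Consider the marks in $[t_s,4s]$ that survive $s^{1/4}$
steps. Keep those whose pair, at time $t_s$, is glued or has a particle
farther than $R\sqrt s$ from the origin. Let $Z$ be the set of sites of
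these pairs at time $t_s$. Tracing marks backwards and using Lemma
\ref{l:sep}(c) gives
\[
\E|Z|\le C(e^{-cR^2}+1/\log s)\,m_s.
\]
By Lemma \ref{l:lln}, for small $\gamma$ at most $pJ$ scales have a
neighbour with $|\lambda|\le3\sqrt s$ in $Z$. The other successful scales
with surviving samples are good, by \eqref{e:calm}.
\end{proof}

\subsection*{Unglued pairs rarely pass}

A {\bf candidate} is a pair, other than twins, that starts within
$\sqrt T\log T$ of the origin.

\begin{proposition}\label{p:false}
There is $\eps>0$, depending only on the parameters, with the following
property. Let $\cA\subset G$ be a fixed set of at most $e^{\eps T}$
elements of length at most $5T$. Then there is a random variable
$\Xi\ge0$, with $\E\Xi/m_T$ negligible, such that for every $g\in\cA$ at
most $\eta m_T/6+\Xi$ candidates are glued by $g$, pass the test, and are
not glued at time $n$.
\end{proposition}

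\begin{proof}
Each $g\in\cA$ glues at most $20T$ candidates. So events of probability
$O(S^{-c'})$ can be absorbed into $\Xi$. In particular we may assume that
$n\le S^{0.11}$ and $n'\ge S^3$.

{\em Making the test local.} Call a particle {\bf active} at scale $s$ if
it has the following two properties. At time $\delta s$ it is at distance
at least $\sqrt s/2$ from the origin. And it has a mark in $[2\delta s,Ks]$
that survives $s^{1/4}$ steps and whose pair is within $4R\sqrt s$ of the
origin at time $\delta s$.

For a pair, let $E_s$ be the event that there are $\lambda\in\Lambda^-$ and
$\lambda'\in\Lambda^+$ satisfying \eqref{e:test} for which two particles
are active: the right particle at offset $\lambda$ from its left particle
at time $\delta s$, and the left particle at offset $\lambda'$ from its
right particle at that time.

Consider the pairs that at time $t_s$ are unglued and within $3R\sqrt s$ of
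the origin. Let $\tau$ be the next gluing time of such a pair. Call a mark
lasting if it survives $s^{1/4}$ steps. Let $Z$ be the set of sites at time
$t_s$ of those pairs for which
\begin{enumerate}[(1)]
\item $Ks/2<\tau\le s\log^8s$ and there is a lasting mark in
$[\tau,\tau+s]$; or
\item there is a lasting mark in $[2\delta s,Ks]$, and one of the particles
moves more than $R\sqrt s$ during $[t_s,\delta s]$.
\end{enumerate}
Define $Z'$ in the same way from the conditions
\begin{enumerate}[(1)]\setcounter{enumi}{2}
\item $s\log^8s<\tau<\infty$; or
\item $\tau\le s\log^8s$, there is no lasting mark in $[\tau,\tau+s]$, and
the pair is glued at some later time.
\end{enumerate}
For (1) we use Lemmas \ref{l:late}(a) and \ref{l:sep}(c), for (2) we trace
marks backwards, and for (3) and (4) we use Lemma \ref{l:late}(a),(c). This
gives
\[
\E|Z|\le C(R^4/K+Ke^{-c/\delta})m_s,\qquad \E|Z'|=O(s/\log^8s).
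\]

Call a scale {\bf defective} for a particle if a neighbour with
$|\lambda|\le3\sqrt s$ is in $Z\cup Z'$ at time $t_s$, or $\Lambda$ is hit
by time $2\delta s$, or the particle is farther than $\sqrt s/4$ from the
origin at time $\delta s$. The last two events have conditional probability
at most $C\delta$, by the estimates in the previous proof. Choose $K$ large
and then $\delta$ small. By Lemma \ref{l:lln}, using a first moment bound
for $Z'$, a particle has more than $pJ/4$ defective scales with probability
$O(\log^{-6}S)$. There are $O(T\log^2T)$ particles in candidates, so we can
add the number of such particles to $\Xi$.

At a scale that is not defective, a flagged neighbour occurring in
\eqref{e:test} is active. Indeed, it has not visited $\Sigma$ by time
$2\delta s$. By \eqref{e:calm}, it and its partner at time $n'$ form one of
the pairs considered above. Excluding (3), (4), (1) and (2) in turn gives
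the required mark. So it remains to count pairs for which $E_s$ holds for
at least $pJ/2$ scales. Call these pairs {\bf suspect}.

{\em One scale.} From now on $\Theta=S^{1/400}$. Suppose that a pair is
admissible at time $\delta s/2$ for the next $\delta s/2$ steps. We claim
that
\begin{equation}\label{e:one}
\Pr(E_s\mid\F_{\delta s/2})\le C\gamma\log^2R.
\end{equation}
There are at most $C\gamma\log^2s$ choices of $(\lambda,\lambda')$. Fix
one. By Proposition \ref{p:dec}, we may replace the law of the two sites
concerned at time $\delta s$ by a law $\nu$ with atoms $O(s^{-2})$. Move
the origin of time to $\delta s$, and sum over the two marks, at times
$t,t'\in[\delta s,Ks]$. The terms with $|t-t'|\le s/\log^3s$ contribute
$O(\log^{-3}s)$.

For another term, say with $t<t'$, condition on both marks being lasting.
This has probability at most $C/\log^2s$. Trace backwards the pair of the
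later mark and the relevant particle of the earlier one. By Lemma
\ref{l:sep}(b),(c), there is a lag of at most $s^{1/4}$ at which the later
pair has $|b|>\Theta^4$ with probability $1-o(1)$. Proposition \ref{p:dec}
then applies to it down to time $t+s^{1/4}$.

The next $s^{1/4}$ steps are the only ones affected by the conditioning,
and they move the pair by at most $s^{1/4}$. By \eqref{e:adm}, the three
particles are then admissible with probability $1-o(1)$, and Proposition
\ref{p:dec} applies down to time $0$. So their joint law is within $o(1)$
of the reference dynamics, with the third particle added at time $t$.

Under the reference dynamics, consider the event that the two relevant
particles are at given positions of norm at least $\sqrt s/2$, and that the
later partner is within $4R\sqrt s$ of the origin. By conditional
independence its probability is at most
\[
\frac Ct\,e^{-cs/t}\cdot\frac1{t'}\min\Big(1,\frac{R^2s}{t'}\Big).
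\]
The sum of this over $t<t'$ is at most $C\log^2R$. The $o(1)$ errors sum to
$o(1)$, since there are $O(s^2)$ terms and $\nu$ has atoms $O(s^{-2})$.
Hence both particles are active with probability at most
$C\log^2R/\log^2s$, and \eqref{e:one} follows.

Since $\log R=\log\log(1/\gamma)$, we can choose $\gamma$ so small that the
right side of \eqref{e:one} is at most $p/10$.

{\em One pair.} Put $t_0=S^{0.3}$. Suppose that at time $n+t_0$ a pair has
the reference law for $t_0$ steps from the origin. With probability
$1-O(S^{-c'})$ it has $|b|\ge S^{0.1}$. Then, by Proposition \ref{p:dec}
and \eqref{e:adm}, with probability $1-O(S^{-c'})$ it is admissible at all
the times $\delta s/2$. By the choice of $M$, the event $E_s$ is determined
by time $\delta Ms/2$. So \eqref{e:one} and a binomial tail bound show that
the pair is suspect with probability $O(S^{-c'})$.

{\em Many pairs.} There are at most $S^{3/A}$ particles in candidates. By
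Lemma \ref{l:sep}(b), with probability $1-O(S^{-c'})$, any two of them that
occupy distinct sites at time $n$ have $|b|\ge\Theta^4$.

Choose $O(\log S)$ colourings of these sites by ``left'' and ``right'', so
that every ordered pair of distinct sites is coloured (left, right) by at
least a fifth of them. Random colourings have this property. For a given
colouring, keep the particles whose side agrees with the colour of their
site. They form an admissible configuration for $(t_0,\Theta)$.

By Proposition \ref{p:dec}, up to an error $O(S^{-c'})$, their sites at
time $n+t_0$ have the reference law with all starting positions moved to
the origin. Condition on the generator counts of this reference law and on
all later steps. Disjoint pairs are then suspect independently, with a
common probability $q$. By the previous step and Markov's inequality,
$q\le S^{-c'}$ except with probability $O(S^{-c'})$.

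Suppose that some $g\in\cA$ glues more than $\eta m_T/6$ suspect candidates
that are unglued at time $n$. Then some colouring keeps
$i=\lceil\eta m_T/30\rceil$ of them. For each colouring, this has
conditional probability at most
\[
e^{\eps T}\binom{20T}{i}S^{-c'i}\le\exp(\eps T-c'\eta T/60).
\]
It remains to take $\eps=c'\eta/120$.
\end{proof}

\section{From the test to nontrivial Poisson boundary}

Assume from now on that $h=0$. We will reach a contradiction.

\paragraph{Levels and data.}
Put $S_k=\exp(A^k)$, $N_k=S_{k+1}^{1/10}$ and $H_k=S_{k+1}^3$, for
$k_0\le k\le k_1$. Let the {\bf clocks} $n_k$ be independent geometric times
with means $N_k$.

The {\bf filter} $\Phi_k$ is a random function on pairs. It equals $1$ on
the pairs that are glued at time $n_k$. On every other pair it equals $1$
with probability $\theta_k=\log^{-5}N_k$, independently. We attach this
noise to the two sites that the pair occupies at time $n_k$. Define
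\[
\D_{k_1}=(n_{k_1},g_{n_{k_1}}),\qquad \D_k=(\D_{k+1},n_k,\Phi_k).
\]

Given that the clocks in $\D_k$ are at least $a$, we may {\bf restart} at
time $a$. This means that we subtract $a$ from the clocks and label
particles by their sites at time $a$. The result is a copy of the original
model that is independent of $\F_a$. Given $\F_a$, its data are equivalent
to $\D_k$. In particular
\[
Q^k_a(x)=\Pr(x\text{ is glued at time }n_k\mid\F_a,\D_k)
\]
depends only on the restarted model and the sites of $x$ at time $a$.

Let $\Gamma_k$ be the set of pairs that are glued at time $n_k$ and have
visited $\Sigma$ by then. Counting marks gives
$\E|\Gamma_k|\le CN_k/\log N_k$. If $x$ is unglued at time $a$, then
$Q_a^k(x)$ is the value at time $a$ of the martingale
$\Pr(x\in\Gamma_k\mid\F_a,\D_k)$.

Let $\cP_k(s)$ be the set of pairs, other than twins, that have a mark by
time $5s$ which survives until $H_k$. Let $X_k(s,a)$ be the number of
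$x\in\cP_k(s)$ with $Q^k_0(x)<0.99$ in the model restarted at $a$. Put
$r_s=s/\sqrt{\log s}$. The event $\cE_k$ says that
$n_j\in[S_j^3,H_j]$ for all $j\ge k$, and that
\[
X_k(s,r_s)\le\eta m_s
\]
for all but a fraction $\eta$ of the powers $s$ of $M$ in $[S_k,S_k^2]$.
At the top level, $g_{n_{k_1}}$ determines which pairs are glued. Hence
$\Pr(\cE_{k_1})\ge1-O(1/S_{k_1})$.

\subsection*{Errors do not line up}

Fix $k<k_1$ and $T\in[S_k,S_k^2]$. We use Section \ref{s:test} with
$S=S_{k+1}$, $n=n_k$ and $n'=n_{k+1}$. At a good scale, each sample and its
surviving partner form a {\bf sample pair}. Our concern is that the few
pairs on which level $k+1$ errs might be exactly the sample pairs we need.
The next two lemmas exclude this. Both remain true, with the same proofs,
if each $r_s$ is replaced by any fixed time in $[r_s/2,r_s]$.

Call a good scale $s$ {\bf unstable} if one of its sample pairs $y$ has
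$|Q^{k+1}_0(y)-Q^{k+1}_{r_s}(y)|>0.01$.

\begin{lemma}\label{l:stable}
On the event that the clocks in $\D_{k+1}$ are at least $S^3$, the total
number of unstable scales, summed over $x\in\cP_k(T)$, has expectation
$O(m_T)$.
\end{lemma}

\begin{proof}
Restart at every multiple $a$ of $5T$ at which all these clocks are still
running, and add up the resulting counts. The expected number of such $a$
is at least $cN_{k+1}/T$. So it suffices to show that the total has
expectation $O(\E|\Gamma_{k+1}|)$.

We first claim that a particle is a sample at scale $s$ for at most one
choice of $(a,x)$ with $a$ in a given interval of length $s/4$. Suppose that
it serves $(a,x)$ and $(a',x')$, with $a\le a'$, as the neighbour $\lambda$
and the neighbour $\tilde\lambda$ respectively. During $[a',a+s/2)$, the
relevant particles of $x'$ and $x$ are in the same copy, and their
positions differ by $\lambda-\tilde\lambda\in\Lambda\cup\{0\}$. The former
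visits $\Sigma$ during $(a',a'+5T]$. If $\lambda\ne\tilde\lambda$, this is
a hit for $x$ before time $a+s/2$, contradicting success. So the particles
coincide. Since $x$ avoids $\Sigma$ after time $a+5T$, we get $a=a'$ and
$x=x'$.

Now fix a pair $y$. Each use of $y$ as a sample pair involves a mark of $y$,
at some time $t$, that survives at least $S^{3A}$ steps. It also involves
an interval
\[
[a,a+r_s]\subset[t-4s,\,t-s/4].
\]
These containing intervals are disjoint for different scales and for
different such marks. By the claim, each contains boundedly many uses. An
unstable use changes the martingale $\Pr(y\in\Gamma_{k+1}\mid\F_a,\D_{k+1})$
by more than $0.01$ across $[a,a+r_s]$.

So the number of unstable uses of $y$ is at most a constant times the number
of successive moves of size $0.005$ made by this martingale. By
orthogonality of martingale increments, the expected number of such moves
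is at most $C\Pr(y\in\Gamma_{k+1})$. Now sum over $y$.
\end{proof}

\begin{lemma}\label{l:sample}
For each scale, let $Z_s$ be a set of at most $2\eta m_s$ positions within
$4\sqrt s$ of the origin. Suppose that $Z_s$ is determined by the clocks,
the noise and the steps after time $r_s$. Let $W$ be the position of a left
particle starting within $6T$ of the origin. Given $\F_{5T}$, except with
negligible probability, $W_{r_s}+\Lambda$ meets $Z_s$ for at most $C\eta J$
scales.
\end{lemma}

\begin{proof}
Let $\chi_s$ be the indicator of this meeting. Put
$\Theta=\exp(\log^{2/3}S)$ and $\zeta=\log^{-1/10}S$. Let $\mathcal G_s$ be
generated by the site of the particle at time $s\Theta^3$, the later steps,
the clocks and the noise. We claim that every $\mathcal G_s$-measurable
$\phi$ with values in $[0,1]$ satisfies
\begin{equation}\label{e:dec}
\E[\chi_s\phi]\le C\eta\,\E\phi+O(\zeta).
\end{equation}

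Let $\phi(y)$ be the value that $\phi$ would take if the particle were at
the site $y$ at time $r_s$. Let $w(y)$ be the probability that it is there.
Then
\[
\E[\chi_s\phi]\le\E\sum_{f\in Z_s}\ \sum_{y\text{ over }f-\Lambda}w(y)\phi(y).
\]
For each fixed $f$, the weights in the inner sum total at most $C\ell$, and
each is at most $C/r_s$. We may restrict to sites within $\sqrt s\log s$ of
the origin. Fix also $\lceil\log s\rceil$ sites near the origin, and let
$\hat\phi$ be the average of $\phi(y)$ over them.

Apply Proposition \ref{p:dec} from time $r_s$ to time $s\Theta^3$, to the
left particles at all these sites. Up to an error $O(\Theta^{-1/10})$, the
values $\phi(y)$ are conditionally independent and identically distributed.
In the same way $\E\hat\phi=\E\phi+O(\Theta^{-1/10})$.

Since $\ell r_s\ge c\sqrt{\log s}$, Hoeffding's inequality bounds the inner
sum by $C\ell(\hat\phi+\zeta)$, except with probability
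$O(\exp(-c\log^{0.3}S))$. There are $O(s)$ possible values of $f$, so the
exceptional ones contribute $o(\zeta)$. As $\ell|Z_s|\le2\kappa\eta$, this
proves \eqref{e:dec}.

Put $\psi_s=\E[\chi_s\mid\mathcal G_s]$. Taking $\phi$ to be the indicator
of $\{\psi_s>2C\eta\}$ in \eqref{e:dec} shows that this event has
probability $O(\zeta)$. If $s'\ge s\Theta^4$, then $\chi_{s'}-\psi_{s'}$ is
$\mathcal G_s$-measurable, and so is orthogonal to $\chi_s-\psi_s$. Hence
the average of $\chi_s-\psi_s$ over the scales has second moment
$O(\log^{-1/3}S)$. The lemma follows.
\end{proof}

\subsection*{Descending one level}

Write $Q^\circ(x)=\Pr(x\text{ is glued at time }n_k\mid\D_{k+1},n_k)$. This
is the posterior before the filter $\Phi_k$ is used.

\begin{proposition}\label{p:step}
Uniformly in $k_1>k$, the probability $\Pr(\cE_{k+1}\setminus\cE_k)$ is
negligible. Moreover,
\begin{equation}\label{e:miss}
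\#\{x\in\cP_k(T):Q^\circ(x)<1/2\}\le\eta m_T/2+\Xi',
\end{equation}
where $\E[\Xi';\cE_{k+1}]/m_T$ is negligible.
\end{proposition}

\begin{proof}
Since $h=0$, there is a set $\cA$ of at most $e^{\eps T}$ elements of length
at most $5T$ with $\Pr(g_{5T}\notin\cA)=O(1/T)$. To see this, fix $L$ with
$H(g_L)\le\eps L/10$. Then apply Chebyshev's inequality to the total
information in the products over successive blocks of $L$ steps.

Let $Z_s$ consist of the positions at time $r_s$, within $4\sqrt s$ of the
origin, of the particles in pairs counted by $X_{k+1}(s,r_s)$. If this count
exceeds $\eta m_s$, or if a clock is less than $r_s$, put $Z_s=\emptyset$
instead. On $\cE_{k+1}$ this happens for at most $\eta J$ scales.

The expected number of pairs, other than twins, glued at time $5T$ is
$O(m_T)$. Apply Proposition \ref{p:true} and Lemmas \ref{l:stable} and
\ref{l:sample}. Apart from an exceptional set whose expected size on
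$\cE_{k+1}$ is a negligible multiple of $m_T$, every $x\in\cP_k(T)$ is a
candidate and has
\begin{itemize}
\item at least $4pJ$ good scales;
\item at most $pJ$ unstable scales;
\item at most $C\eta J$ scales at which a sample is in $Z_s$ at time $r_s$.
\end{itemize}
A sample pair at scale $s$ belongs to $\cP_{k+1}(s)$ in the model restarted
at $r_s$. So for small $\eta$, each such $x$ has $2pJ$ good scales at which
both sample pairs have $Q_0^{k+1}\ge0.98$.

Draw a second walk from the conditional law given $(\D_{k+1},n_k)$,
independently of the first. At each of these scales, both samples are
flagged in the second walk with conditional probability at least $0.96$. By
Markov's inequality, $x$ passes the test in the second walk with conditional
probability at least $0.92$.

If $Q^\circ(x)<1/2$, then with conditional probability at least $1/3$ the
pair $x$ both passes and is unglued at time $n_k$ in the second walk. The
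second walk has the original law, and $x$ is glued by the element $g_{5T}$
of the first walk. Proposition \ref{p:false} now gives \eqref{e:miss}.

Next we use the filter. If $n_k\in[S_k^3,H_k]$, then every $x\in\cP_k(T)$
has $\Phi_k(x)=1$. Let $\mathcal L$ be the set of candidates with
$Q^\circ\ge1/2$ and $\Phi_k=1$. This set is determined by $\D_k$. So the
expected number of its members with $Q^k_0<0.99$ is at most $100$ times the
expected number of its members that are unglued at time $n_k$. The latter is
at most
\[
\theta_k\sum_x\Pr(Q^\circ(x)\ge1/2)
\le2\theta_k\,\E\#\{\text{candidates glued at time }n_k\}
\le C\theta_kT\log^2T.
\]
This is a negligible multiple of $m_T$. Together with \eqref{e:miss}, it
shows that the event $\cE_{k+1}\cap\{X_k(T,0)>\eta m_T\}$ has negligible
probability.

The same argument applies to the model restarted at $r_T$. The times $r_s$
become $r_s-r_T$, while the sets $Z_s$ and the event $\cE_{k+1}$ are
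unchanged. Thus $\cE_{k+1}\cap\{X_k(T,r_T)>\eta m_T\}$ has negligible
probability for each $T$. Markov's inequality over the values of $T$
finishes the proof.
\end{proof}

Since $\log S_k=A^k$, negligible quantities are summable over $k$. Hence,
uniformly in $k_1$,
\begin{equation}\label{e:all}
\Pr(\cE_{k_0+1})\to1\qquad\text{as }k_0\to\infty.
\end{equation}

\subsection*{Counting information}

Write $I$ for mutual information, and put $S=S_{k_0+1}$.

\begin{lemma}\label{l:info}
For large $k_0$ and every $L\le S$,
\[
\limsup_{k_1\to\infty}I(\F_L;\D_{k_0+1})\le\frac CA\cdot\frac{L\log\log S}{\log S}.
\]
\end{lemma}

\begin{proof}
We have $I(\F_L;g_t)=H(g_t)-H(g_{t-L})\to Lh=0$. So the contribution of
$\D_{k_1}$ tends to zero.

Consider a filter $\Phi_k$, given $n_k=t$. Its restriction to twins is a
noisy function of the set of twins that are unglued at time $t$. This set
has expected size at most $Ct/\log t$ and lies in a ball of radius
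$\sqrt t\log t$. So its entropy is at most $Ct\log\log t/\log t$.

On the other pairs, the law of $\Phi_k$ given the walk has relative entropy
$\log(1/\theta_k)$ per glued pair with respect to pure noise. Therefore,
given $(\D_{k+1},n_k)$, the information in $\Phi_k$ about the whole walk is
at most $CN_k\log\log N_k/\log N_k$.

Apply the chain rule to blocks of $L$ steps. In expectation, at least
$cN_k/L$ blocks begin before all the clocks in $\D_k$ have rung. By
restarting, each contributes $I(\F_L;\Phi_k\mid\D_{k+1},n_k)$. This quantity
is thus at most $CL\log\log N_k/\log N_k$. Sum over $k>k_0$, and use
$\log N_{k_0+1}=(A/10)\log S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $k=k_0$, $T=S_k$ and $L=\log^{1/3}S$. We will show that for large $k_0$,
uniformly in $k_1$,
\begin{equation}\label{e:lower}
I(\F_L;\D_{k+1})\ge c\,\frac{L\log\log S}{\log S}.
\end{equation}
Here $c$ does not depend on $A$. For large $A$ this contradicts Lemma
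\ref{l:info}, and so $h>0$.

Counting marks and using Lemma \ref{l:sep}(c) gives
$\E|\cP_k(T)|\ge cT/\log S$. Also $\E|\cP_k(T)|^2=O(m_T^2)$, because
survival for $\sqrt T$ steps is independent for marks more than $\sqrt T$
apart. Take $\eta$ small compared with $1/A$, and use \eqref{e:miss} and
\eqref{e:all}. In expectation, at least $cT/\log S$ pairs of $\cP_k(T)$ have
$Q^\circ\ge1/2$. By the Gaussian tail, we may also require that they start
within $C\sqrt T$ of the origin.

Let $Q_a^\circ(x)=\Pr(x\in\Gamma_k\mid\F_a,\D_{k+1},n_k)$. By optional
stopping, given the data, the probability that $x\in\Gamma_k$ and
$\inf_aQ_a^\circ(x)\le c_1$ is at most $c_1$. By Lemma \ref{l:late}(b), the
expected number of pairs, other than twins, in our ball that have
$Q^\circ\ge1/2$ is at most $CT/\log S$. So for a small constant $c_1$, in
expectation at least $cT/\log S$ pairs of $\cP_k(T)$ have $Q_a^\circ>c_1$
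for all $a$.

Each of these pairs has its surviving mark in a block $(a,a+L]$, where $a$
is a multiple of $L$. Discard the pair if at time $a$ it has
$|b|\le L^{1/5}$, or is not within $\sqrt L\log L$ of the origin. By Lemma
\ref{l:sep}(b),(c), applied backwards, this discards $o(T/\log S)$ pairs in
expectation. By Lemma \ref{l:surv}(b), the expected number of ways to choose
two surviving marks in a common block is at most
\[
CTL(\log L/\log S)^{3/2}=o(T/\log S).
\]

Consequently some block contains the mark of a remaining pair with
probability at least $cL/\log S$. Restart at the beginning of that block. We
find that the following event has probability $p_1\ge cL/\log S$: some pair
that starts within $\sqrt L\log L$ of the origin, with $|b|>L^{1/5}$ and
$Q^\circ>c_1$, becomes glued during the first $L$ steps.

Now make the first $L$ steps independent of $(\D_{k+1},n_k)$, and let $p_0$
be the probability of the same event. By Lemma \ref{l:late}(b), the expected
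number of eligible pairs is at most $CL\log^2L/\log S$. By Lemma
\ref{l:green}, each becomes glued with probability at most $CL^{-1/5}$. So
$p_0\le p_1L^{-1/6}$.

The clock $n_k$ is independent of the walk and of $\D_{k+1}$. The data
processing inequality therefore gives
\[
I(\F_L;\D_{k+1})\ge p_1\log(p_1/p_0)-p_1\ge c\,\frac{L\log L}{\log S}.
\]
Since $\log L=\frac13\log\log S$, this is \eqref{e:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} G. Amir and B. Vir\'ag. Positive speed for high-degree
automaton groups. {\em Groups Geom. Dyn.} 8 (2014).

\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin.
Disorder, entropy and harmonic functions. {\em Ann. Probab.} 43 (2015).

\bibitem{Bl} B. H. Bloom. Space/time trade-offs in hash coding with
allowable errors. {\em Comm. ACM} 13 (1970).

\bibitem{Ca} J. W. S. Cassels. {\em An Introduction to Diophantine
Approximation}. Cambridge University Press, 1957.

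\bibitem{Er} A. Erschler. Boundary behavior for groups of subexponential
growth. {\em Ann. of Math.} 160 (2004).

\bibitem{EK} A. Erschler and A. Karlsson. Homomorphisms to $\R$ constructed
from random walks. {\em Ann. Inst. Fourier} 60 (2010).

\bibitem{JMMS} K. Juschenko, N. Matte Bon, N. Monod and M. de la Salle.
Extensive amenability and an application to interval exchanges. {\em Ergodic
Theory Dynam. Systems} 38 (2018). arXiv:1503.04977.

\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete
groups: boundary and entropy. {\em Ann. Probab.} 11 (1983).

\bibitem{LL} G. F. Lawler and V. Limic. {\em Random Walk: A Modern
Introduction}. Cambridge University Press, 2010.

\bibitem{MB} N. Matte Bon. Subshifts with slow complexity and simple groups
with the Liouville property. {\em Geom. Funct. Anal.} 24 (2014).

\bibitem{MR} E. Mossel and N. Ross. Shotgun assembly of labeled graphs.
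{\em IEEE Trans. Netw. Sci. Eng.} 6 (2019).

\bibitem{Va} N. Th. Varopoulos. Long range estimates for Markov chains.
{\em Bull. Sci. Math.} 109 (1985).

\bibitem{Wo} W. Woess. {\em Random Walks on Infinite Graphs and Groups}.
Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
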